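\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\obe}{\overline{\beta}}
\newcommand{\oB}{\overline{B}}
\newcommand{\Del}{\overline{\Delta}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Optimal correction cycles on Fano 3-folds]{Bogomolov-Gieseker type inequalities, optimal correction cycles and Fano 3-folds}
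\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The modified Bogomolov-Gieseker type inequality on a polarized 3-fold $(X,H)$ involves a correction cycle $\Gamma$ with $\Gamma\cdot H\ge 0$. Its optimal form asks for $\Gamma\cdot H=0$.
We determine all cycles for which the inequality holds on the blow-up of $\PP^3$ at a point, for every polarization and every $B$-field.
It follows that the optimal form holds, on the whole half-plane of tilt stability parameters, for all anticanonically polarized Fano 3-folds of index at least two.
We also show that it fails in index one: on $\PP_{\PP^2}(\oO\oplus\oO(2))$ no cycle with $\Gamma\cdot H=0$ works, whatever the polarization and the $B$-field. For the anticanonical polarization of this 3-fold we find the exact minimum of $\Gamma\cdot H$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}
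The construction of Bridgeland stability conditions proposed by Bayer, Macr\`i and Toda \cite{BMT} rests on an inequality for the third Chern character of tilt stable objects. This inequality holds on Fano 3-folds of Picard rank one \cite{Li}, but fails on the blow-up of $\PP^3$ at a point \cite{Sch}. Piyaratne \cite{Piy} and Bernardara-Macr\`i-Schmidt-Zhao \cite{BMSZ} repaired it on anticanonically polarized Fano 3-folds by adding a correction term. Li-Liu-Perry-Zhao \cite{LLPZ} have since shown that a sufficiently large correction works on every smooth projective 3-fold. This paper is about how small the correction can be.

\subsection{The optimal form of the modified inequality}
Let $X$ be a smooth complex projective 3-fold, let $H\in\NS(X)$ be ample, and let $B\in\NS_\RR(X)$. Put $B_\beta=B+\beta H$. For $\alpha>0$ the tilt slope is
\[
\nu_{\beta,\alpha}(E)=\frac{H\ch_2^{B_\beta}(E)-(\alpha^2/2)H^3\ch_0(E)}{H^2\ch_1^{B_\beta}(E)}.
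\]

\begin{defi}
A class $\Gamma\in H^4(X,\RR)$ with $\Gamma\cdot H\ge0$ is \emph{admissible} for $(H,B)$ if
\[
D^\Gamma_{\alpha,\beta}(E):=\ch_3^{B_\beta}(E)-\Bigl(\Gamma+\frac{\alpha^2}{6}H^2\Bigr)\ch_1^{B_\beta}(E)\le0
\]
for all $\alpha>0$, all $\beta\in\RR$, and all $\nu_{\beta,\alpha}$-stable objects $E$ with $\nu_{\beta,\alpha}(E)=0$. We denote by $\xi_{\min}$ the infimum of $\Gamma\cdot H/H^3$ over the admissible classes.
\end{defi}

In the notation of \cite{Piy} we have $\Gamma=\xi H^2-\Lambda$ with $\Lambda\cdot H=0$ and $\xi\ge0$. There the inequality is imposed for $\alpha\ge A(B_\beta)$, where $A$ is a non-negative function, so admissibility is the strongest case $A=0$.

Suppose that $X$ is Fano and that $H,B$ are proportional to $-K_X$. For one specific class $\Lambda$, \cite[Theorem 1.3]{Piy} gives the inequality with $A=0$ and some finite $\xi$. On the blow-up of $\PP^3$ at a point this $\xi$ is positive, and \cite[Theorem 1.4]{Piy} reaches $\xi=0$ only with a function $A\ge1/2$.

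The best one can hope for is to have $A=0$ and $\xi=0$ together, that is, an admissible class with $\Gamma\cdot H=0$. The introduction of \cite{BMSZ} asks for the optimal $\Gamma$ and singles out this possibility. It notes that the known counterexamples on Fano 3-folds are compatible with it, and that the applications of the original conjecture would then hold unchanged. We prove that this optimal form is true in index at least two and false in general.

\subsection{Optimal correction cycles on Fano 3-folds}
For $m\in\{1,2\}$ let
\[
X_m=\PP_{\PP^2}(\oO\oplus\oO(m)).
\]
Then $X_1$ is the blow-up of $\PP^3$ at a point, and $X_2$ is a Fano 3-fold of index one and degree $62$. Let $S$ and $S_\infty$ be disjoint sections with normal bundles $\oO(-m)$ and $\oO(m)$. We write a divisor class as $y=(y_1,y_2)$, where $y_1$ and $y_2$ are its degrees on $S$ and $S_\infty$. Let $\Gamma(k,l)\in H^4(X_m,\RR)$ be the class defined by
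\[
\Gamma(k,l)\cdot y=\frac{l y_2-k y_1}{6m}.
\]
Every class in $H^4(X_m,\RR)$ has this form. The class $H=(a,b)$ is ample when $0<a<b$. Let $\eta$ be the least positive value of $|by_1-ay_2|$ for $y\in B+\NS(X_m)$, and put
\begin{equation}\label{eq:constants}
\tau=\sqrt{b/a},\qquad u=\frac{\eta}{b-a/\tau},\qquad G=(\tau-\tau^{-2})u^2 .
\end{equation}

\begin{thm}\label{thm:main}
Let $X=X_1$ with arbitrary $H$ and $B$, or let $X=X_2$ with $H=-K_X$ and $B\in\RR H$. A class $\Gamma=\Gamma(k,l)$ with $\Gamma\cdot H\ge0$ is admissible if and only if
\begin{equation}\label{eq:criterion}
k\ge\frac{m^2}{4}\qquad\text{and}\qquad \tau k-l\le G.
\end{equation}
In particular,
\begin{equation}\label{eq:ximin}
\xi_{\min}=\frac{\max\{0,\ m^2-4u^2\}}{24a^2(\tau^3+1)},
\end{equation}
and this value is attained. For arbitrary $H$ and $B$ on $X_2$, the conditions \eqref{eq:criterion} are still necessary, and the right side of \eqref{eq:ximin} is a lower bound for $\xi_{\min}$.
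\end{thm}

\begin{cor}\label{cor:positive}
Let $h$ be the pull-back to $X_1$ of the hyperplane class of $\PP^3$.
\begin{enumerate}
\item For $H=-K_{X_1}/2$ and $B\in\RR H$, the admissible classes with $\Gamma\cdot H=0$ are exactly
\[
\Gamma=\gamma\,(h^2+2S^2),\qquad \frac1{48}\le\gamma\le\frac{9+4\sqrt2}{294}.
\]
\item On every Fano 3-fold of index at least two, with $H$ and $B$ proportional to $-K_X$, the modified inequality holds with $A=0$, $\xi=0$ and a rational class $\Lambda$.
\item For a primitive polarization $H=(a,b)$ of $X_1$, we have $\xi_{\min}=0$ if and only if $b=a+1$ and $B\in\NS(X_1)+\RR H$.
\end{enumerate}
\end{cor}

\begin{cor}\label{cor:negative}
On $X_2$ we have $\xi_{\min}>0$ for every $H$ and every $B$. For $H=-K_{X_2}$ and $B\in\RR H$,
\[
\xi_{\min}=\frac{65\sqrt5-18}{11532}.
\]
So no choice of $\Lambda$ makes \cite[Theorem 1.3]{Piy} hold with $\xi=0$ for all Fano 3-folds.
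\end{cor}

The two conditions in \eqref{eq:criterion} are imposed by $\oO_S$ and by a single line bundle. The main work is to show that no other object imposes anything more. We reduce to objects $E$ that stay stable as $\alpha\to0$, and prove $\chi(L,E)\le0$ for all line bundles $L$ in an explicit polygon. We then find a convex combination of these inequalities which implies the required one.

\subsection{Relation to the existing works}
The reduction to $\alpha\to0$ is due to \cite{Mac,BMS}, and to \cite{BMSZ,Piy} in the presence of $\Gamma$. Bounding $\ch_3$ by an Euler characteristic is the method of \cite{Li,BMSZ,Piy}, where $L$ is a multiple of $H$. Our averaging over many line bundles is modelled on the toric Frobenius argument of \cite{BMSZ}, which treats polarizations with $HN^2\ge0$ for all effective divisors $N$. That hypothesis always fails on $X_m$, and we construct the weights directly.

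Martinez and Schmidt \cite{MS} observed that contractible divisors violate the original inequality. The classes in Corollary \ref{cor:positive}(1) are tested against line bundles in \cite[Section 6]{BMSZ}. Our auxiliary Proposition \ref{prop:stable} is a 3-fold counterpart of results of Arcara-Miles \cite{AM} and M\"akel\"a \cite{Mak} on surfaces.

The class $\Lambda$ used in \cite{Piy} corresponds on $X_1$ to $\gamma=1/14$, which is outside the above interval. Thus it is necessary to vary $\Lambda$. The cycles of \cite[Corollary 1.2]{LLPZ} are positive multiples of $H^2$, so they do not decide whether $\Gamma\cdot H=0$ is possible.

We do not determine which of the other Fano 3-folds of index one have $\xi_{\min}=0$.

\subsection{Plan of the paper}
Section \ref{sec:prelim} recalls tilt stability and the geometry of $X_m$. Section \ref{sec:tilt} gives a positivity property of $\ch_1$ and deduces that \eqref{eq:criterion} is necessary. Section \ref{sec:hom} reduces sufficiency to the existence of certain probability measures. These are constructed for $X_1$ in Section \ref{sec:X1} and for $X_2$ in Section \ref{sec:X2}.

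\subsection{Notation}
\begin{itemize}
\item We write $\ch^B=e^{-B}\ch$ and $\Del=(H^2\ch_1^B)^2-2H^3\ch_0\cdot H\ch_2^B$. Replacing $B$ by $B_\beta$ does not change $\Del$.
\item ``Stable at $(\beta,\alpha)$'' means a $\nu_{\beta,\alpha}$-stable object of the tilted heart $\mathcal B_{H,B_\beta}$ of \cite{BMT}.
\item $\pP=\{y\in\NS_\RR(X): Hy^2>0,\ H^2y>0\}$.
\item $z_+=\max\{z,0\}$ for a real number $z$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Tilt stability on 3-folds}
We use the following standard facts about objects of finite tilt slope. See \cite[Lemmas 2.7 and 4.3, Section 3, Appendix B]{BMS} and \cite[Theorem 2.2]{BMSZ}, and also \cite[Section 3]{MS} for sheaves on a divisor.

\begin{prop}\label{prop:standard}\leavevmode
\begin{enumerate}
\item Stability is open in $(\alpha,B)\in\RR_{>0}\times\NS_\RR(X)$. Semistability is closed in $(\beta,\alpha)$, as long as the slope stays finite.
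\item An object that is (semi)stable at $(\beta,\alpha)$ with slope $\nu$ is (semi)stable along the semicircle with centre $(\beta+\nu,0)$ and radius $\sqrt{\alpha^2+\nu^2}$. Its slope at the top of this semicircle is zero.
\item A semistable object $E$ has $\Del(E)\ge0$, and has a finite Jordan-H\"older filtration with stable factors of the same slope. If there are at least two factors and $\Del(E)>0$, then each factor has smaller $\Del$. A stable object with slope zero and $\Del=0$ stays stable along its curve $\nu_{\beta,\alpha}=0$.
\item Suppose that $E$ is stable at $(\beta,\alpha)$ for all $\alpha\gg0$. Then $E$ is a torsion sheaf, or a slope semistable torsion free sheaf, or $\hH^{-1}(E)$ is a slope semistable torsion free sheaf and $\hH^0(E)$ has dimension at most one.
\item A line bundle, its shift by $[1]$, or a line bundle on a smooth irreducible divisor is semistable at $(\beta,\alpha)$ for $\alpha\gg0$, provided that it has $H^2\ch_1^{B_\beta}>0$.
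\end{enumerate}
\end{prop}

We call $E$ \emph{limit stable at} $\oB=B_{\obe}$ if it is stable with slope zero at a sequence of points converging to $(\obe,0)$. This is a slight weakening of the $\obe$-stability of \cite{BMS,Li}. It implies $H\ch_2^{\oB}(E)=0$.

\begin{lem}[cf.\ {\cite[Lemma 2.7]{BMSZ}}]\label{lem:reduction}
Let $B$ be rational and $\Gamma\cdot H\ge0$. If $\ch_3^{\oB}(E)\le\Gamma\cdot\ch_1^{\oB}(E)$ for every $\oB\in B+\RR H$ and every $E$ that is limit stable at $\oB$, then $\Gamma$ is admissible.
\end{lem}

\begin{proof}
The values of $\Del$ are discrete. So if $\Gamma$ is not admissible, there is a counterexample $E$ with minimal $\Del$. Along the curve $\nu_{\beta,\alpha}(E)=0$ we have
\[
\frac{d}{d\alpha}D^\Gamma_{\alpha,\beta}(E)=-\alpha\,\frac{\Del(E)+3H^3(\Gamma\cdot H)\ch_0(E)^2}{3H^2\ch_1^{B_\beta}(E)}\le0 .
\]
Let $\alpha$ decrease along this curve. If $E$ became strictly semistable, one of its factors would be a counterexample with smaller $\Del$, by Proposition \ref{prop:standard}(3). Hence $E$ is limit stable, and $D^\Gamma_{0,\obe}(E)>0$ contradicts the hypothesis.
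\end{proof}

\subsection{The Fano 3-folds $X_m$}
In our coordinates, $\NS(X_m)=\{(i,j)\in\ZZ^2: i\equiv j \bmod m\}$ and
\[
x\cdot y\cdot z=\frac{x_2y_2z_2-x_1y_1z_1}{m},\qquad S=(-m,0),\qquad -K_X=(3-m,3+m).
\]
Therefore
\[
\pP=\{y:|y_1|<\tau y_2\},\qquad\tau>1.
\]
A prime divisor other than $S$ has $0\le y_1\le y_2$, as one sees by restricting to $S$ and to a fibre of $X_m\to\PP^2$. So its class lies in $\pP$.

The toric boundary consists of $S$, $S_\infty$ and three divisors of class $(1,1)$. The sum of their squares is $24\,\Gamma(\sigma,\sigma)$, where $\sigma=(3+m^2)/4$. Hence
\begin{equation}\label{eq:todd}
\td(X_m)=e^{-K_X/2}\bigl(1-\Gamma(\sigma,\sigma)\bigr).
\end{equation}
We will also use the linear form $M(y)=\tau^2y_1-y_2=(by_1-ay_2)/a$, which vanishes on $H$.

\section{Some Properties of Tilt Stable Objects}\label{sec:tilt}

\subsection{Positivity of the first Chern character}
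For $R>0$ put
\[
\cC_R=\{(r,x)\in\RR\times\NS_\RR(X): H^2x\ge0,\ Hx^2\ge R^2H^3r^2\}.
\]
By the Hodge index theorem this is a closed Lorentz cone. So it is convex, and its boundary rays are extremal. The next proof follows the induction of \cite[Section 7.3]{BMT}, keeping track of the torsion sheaves that occur.

\begin{prop}\label{prop:cone}
Let $E$ be semistable at $(\beta,\alpha)$ with finite slope $\nu$. There is an effective integral divisor $N$, possibly zero, such that
\[
\bigl(\ch_0(E),\ \ch_1^{B_{\beta+\nu}}(E)-N\bigr)\in\cC_{\sqrt{\alpha^2+\nu^2}}.
\]
On $X_m$ one can take $N=nS$ with $n\in\ZZ_{\ge0}$.
\end{prop}

\begin{proof}
The statement depends only on the semicircle of Proposition \ref{prop:standard}(2), so we may assume that $H^2B_\beta$ is rational. We fix $\beta$ and use induction on the discrete positive quantity $H^2\ch_1^{B_\beta}(E)$, for all $\alpha$ at once. If $E$ is strictly semistable, the statement follows by adding the statements for its factors.

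Write $r=\ch_0(E)$, $c=\ch_1^{B_\beta}(E)$ and $x=c-\nu rH-N$. Then
\begin{equation}\label{eq:Q}
Hx^2-(\alpha^2+\nu^2)H^3r^2=H(c-N)^2-2rH\ch_2^{B_\beta}(E)+2r\nu\,H^2N .
\end{equation}
Keep $N$ fixed and let $\alpha$ decrease. Then $r\nu$ does not decrease, so \eqref{eq:Q} remains non-negative if it starts so. The condition $H^2x\ge0$ also persists: $x$ is constant if $r=0$, and $Hx^2>0$ forces $H^2x\neq0$ if $r\ne0$. Hence it is enough to prove the statement at some larger value of $\alpha$.

If $E$ becomes strictly semistable at a larger value, we are done. Otherwise Proposition \ref{prop:standard}(4) applies. For a torsion sheaf take $N=\ch_1(E)$. In the other two cases take $N=0$. Then \eqref{eq:Q} is non-negative by the classical Bogomolov-Gieseker inequality, and $H^2x>0$ for $\alpha\gg0$ because $r\nu\to-\infty$.

On $X_m$, the components of $N$ other than $S$ lie in $\pP$ and can be absorbed into $x$.
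\end{proof}

\begin{cor}\label{cor:cone}
If $E$ is limit stable at $\oB$ on $X_m$, then $\ch_1^{\oB}(E)$ lies in the closed cone spanned by $(-1,0)$ and $(\tau,1)$.
\end{cor}

\begin{proof}
This cone contains $S$ and $\overline{\pP}$. Apply Proposition \ref{prop:cone} with $\nu=0$ and pass to the limit.
\end{proof}

\subsection{Line bundles and the negative section}
From now on $X=X_m$. We call a class $y$ \emph{good} if $y\in\pP$ and $y_1>-m/2$.

\begin{prop}\label{prop:stable}
Let $L$ be a line bundle on $X$.
\begin{enumerate}
\item The sheaf $L|_S$ is stable at every $(\beta,\alpha)$. Its slope is $(y_1+m/2)/a$, where $y=c_1(L)-B_\beta$.
\item Let $F$ be $L$ or $L[1]$. If $y=\ch_1^{B_\beta}(F)$ is good and $\alpha^2H^3=Hy^2$, then $F$ is stable at $(\beta,\alpha)$ with slope zero.
\end{enumerate}
\end{prop}

\begin{proof}
The slopes are computed directly. In (1) it suffices to treat the points of slope zero, by Proposition \ref{prop:standard}(2). In (2), moving up the curve of slope zero adds a positive multiple of $H$ to $y$, so $y$ stays good. In both cases the object is semistable far up this curve, by parts (5) and (2) of Proposition \ref{prop:standard}. By connectedness it is enough to show that semistability implies stability at the points in question.

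Let $F_i$ be the Jordan-H\"older factors. By Proposition \ref{prop:cone}, $\ch_1^{B_\beta}(F_i)=x_i+n_iS$ with $(\ch_0(F_i),x_i)\in\cC_\alpha$ and $n_i\in\ZZ_{\ge0}$. Put $n=\sum n_i$.

In (1) we have $\sum x_i=(1-n)S$. The second coordinate shows that all $x_i$ vanish. So every $n_i$ is positive and $n=1$. Thus there is only one factor.

In (2) we have $(\pm1,y-nS)\in\cC_\alpha$. So $H(y-nS)^2\ge Hy^2$, which means $(y_1+nm)^2\le y_1^2$. Since $y_1>-m/2$, this forces $n=0$. Now $(\pm1,y)$ lies on the boundary of $\cC_\alpha$, so every $(\ch_0(F_i),x_i)$ is a positive multiple of it. Since ranks are integers, there is again only one factor.
\end{proof}

\begin{cor}\label{cor:necessary}
For any $H$ and $B$ on $X_m$, an admissible class $\Gamma(k,l)$ satisfies \eqref{eq:criterion}.
\end{cor}

\begin{proof}
Where $\oO_S$ has slope zero, we have $\ch_3^{B_\beta}(\oO_S)=S^3/24=m^2/24$. Also $\Gamma(k,l)\cdot S=k/6$. Letting $\alpha\to0$ gives $k\ge m^2/4$.

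The class $y=(u,u/\tau)\in\partial\pP$ satisfies $by_1-ay_2=\eta$. By the definition of $\eta$, we have $y=\ch_1^{\oB}(F)$ for some $\oB\in B+\RR H$ and some $F$ of the form $L$ or $L[1]$. The classes $y+\theta H$ with $\theta>0$ are good, so $F$ is limit stable at $\oB$. In the limit, admissibility gives $y^3/6\le\Gamma(k,l)\cdot y$. This is the inequality $\tau k-l\le G$.
\end{proof}

Under \eqref{eq:criterion} we have
\[
\frac{\Gamma(k,l)\cdot H}{H^3}=\frac{\tau^2l-k}{6a^2(\tau^6-1)}\ge\frac{k-u^2}{6a^2(\tau^3+1)}.
\]
So among the classes satisfying \eqref{eq:criterion} and $\Gamma\cdot H\ge0$, the minimum of $\Gamma\cdot H/H^3$ is the right side of \eqref{eq:ximin}. It is attained at $k=m^2/4$ and $l=\max\{\tau k-G,\ k/\tau^2\}$. To prove Theorem \ref{thm:main}, it remains to show that \eqref{eq:criterion} is sufficient.

\section{Hom Vanishing Results and Test Measures}\label{sec:hom}

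Fix $\oB=B_{\obe}$.

\begin{lem}\label{lem:filtration}
Let $L$ be a line bundle, and let $(\beta,\alpha)$ be sufficiently close to $(\obe,0)$.
\begin{enumerate}
\item If $y=c_1(L)-\oB$ is good, then $L$ is an iterated extension of objects that are stable at $(\beta,\alpha)$ with positive slope.
\item If $y=\oB-c_1(L)$ is good, then $L[1]$ is an iterated extension of objects that are stable at $(\beta,\alpha)$ with negative slope.
\end{enumerate}
\end{lem}

\begin{proof}
Let $n\ge0$ be the least integer for which $z=y-nS$ satisfies $M(z)\ge-\frac m2(\tau^2+\tau^{-1})$. We claim that $z\in\pP$. This is clear if $n=0$. If $n>0$, then $z_1>m/2$, and minimality gives $M(z)<\frac m2(\tau^2-\tau^{-1})$. Hence $M(z)<(\tau^2-\tau^{-1})z_1$, that is, $z_1<\tau z_2$.

A class in $\pP$ that is not good has $M<-\frac m2(\tau^2+\tau^{-1})$. So all of $(z+\RR H)\cap\pP$ is good. Let $F$ be $L(-nS)$ in case (1) and $L(nS)[1]$ in case (2), so that $\ch_1^{\oB}(F)=z$. By Proposition \ref{prop:stable}, $F$ is stable along its whole curve of slope zero. By Proposition \ref{prop:standard}(2), it is therefore stable wherever $H^2\ch_1^{B_\beta}(F)>0$. As $z\in\pP$, its slope near $(\obe,0)$ is positive in case (1) and negative in case (2).

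In case (1), $L$ is an iterated extension of $F$ and the sheaves $L(-jS)|_S$ with $0\le j<n$. These are stable, with slope $(y_1+jm+m/2)/a>0$ at $\obe$. In case (2), $L[1]$ is an iterated extension of $F$ and the sheaves $L(jS)|_S$ with $1\le j\le n$. These are stable, with slope $(-y_1-jm+m/2)/a<0$ at $\obe$.
\end{proof}

\begin{defi}
A \emph{test point} for $\oB$ is a class $x\in\oB-K_X/2+\NS(X)$ such that both classes $-K_X/2\pm x$ are good. Equivalently,
\[
|x_1|<3/2\qquad\text{and}\qquad -K_X/2\pm x\in\pP .
\]
A \emph{test measure of type $(k,l)$} is a probability measure on the finite set of test points whose averages $\langle\,\cdot\,\rangle$ satisfy
\begin{equation}\label{eq:moments}
\langle x\rangle\in\RR H,\qquad 3\langle x_1^2\rangle=\sigma-k,\qquad 3\langle x_2^2\rangle=\sigma-l,\qquad
\langle x_1^3-\sigma x_1\rangle=\langle x_2^3-\sigma x_2\rangle .
\end{equation}
\end{defi}

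\begin{prop}\label{prop:test}
Suppose that $\oB$ has a test measure of type $(k,l)$, where $k\le k_0$ and $\tau k-l\ge\tau k_0-l_0$. Then every object $E$ that is limit stable at $\oB$ satisfies
\[
\ch_3^{\oB}(E)\le\Gamma(k_0,l_0)\cdot\ch_1^{\oB}(E).
\]
\end{prop}

\begin{proof}
Write a test point as $x=\oB-K_X/2-c_1(L)$. Apply Lemma \ref{lem:filtration}(1) to $L$ and Lemma \ref{lem:filtration}(2) to $L\otimes\omega_X$, at a point near $(\obe,0)$ where $E$ is stable with slope zero. For all $j\le0$ we get
\[
\Hom(L,E[j])=0,\qquad \Hom(E,L\otimes\omega_X[1+j])=0.
\]
By Serre duality, $\Hom(L,E[j])$ vanishes for $j\ne1$. Riemann-Roch and \eqref{eq:todd} now give
\[
0\ge\chi(L,E)=\int_X\ch^{\oB}(E)\,e^x\bigl(1-\Gamma(\sigma,\sigma)\bigr).
\]
We have $x^2/2=\Gamma(3x_1^2,3x_2^2)$. So \eqref{eq:moments} says that the average of $e^x(1-\Gamma(\sigma,\sigma))$ is $1+\lambda H-\Gamma(k,l)$ for some $\lambda\in\RR$. Since $H\ch_2^{\oB}(E)=0$, averaging gives $\ch_3^{\oB}(E)\le\Gamma(k,l)\cdot\ch_1^{\oB}(E)$.

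Finally, $\Gamma(k_0,l_0)-\Gamma(k,l)$ is non-negative on $(-1,0)$ and on $(\tau,1)$. The result follows from Corollary \ref{cor:cone}.
\end{proof}

\section{Optimal Inequalities for the Blow-up of $\PP^3$ at a Point}\label{sec:X1}

Let $m=1$, so that $\sigma=1$ and $-K_X/2=(1,2)\in\NS(X)=\ZZ^2$.

\subsection{Numerical estimates}
In this subsection and the next, we allow $u$ to be any number between $0$ and the value in \eqref{eq:constants}, and we keep the relation $G=(\tau-\tau^{-2})u^2$. Our goal is the following.

\begin{prop}\label{prop:X1}
Every $\oB\in B+\RR H$ has a test measure of some type $(k,l)$ with $k\le\max\{1/4,u^2\}$ and $\tau k-l\ge G$.
\end{prop}

Put $\varepsilon=\min\{1,\tau^2-1\}$. We have $\eta\le\gcd(a,b)\le\min\{a,b-a\}=a\varepsilon$. Hence
\[
u\le\frac{\tau\varepsilon}{\tau^3-1},\qquad G\le\frac{\varepsilon^2}{\tau^3-1}<\frac23\,\varepsilon .
\]
The resulting bounds for $u$ and $\tau u$ are largest at $\tau=\sqrt2$, and $\varepsilon\le3(\tau-1)$. Therefore
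\begin{equation}\label{eq:bounds}
u<\tfrac45,\qquad \tau u<2,\qquad G<\tfrac23,\qquad G<2(\tau-1),\qquad \tau<\tfrac53\ \text{ if }u>\tfrac12 .
\end{equation}
Define
\[
\rho(y)=\tau y_2-y_1,\qquad g(y)=G-\tau y_1^2+y_2^2 .
\]

\begin{lem}\label{lem:gap}
Let $y\in\pm\oB+\ZZ^2$ be non-zero with $0\le\tau y_2\le y_1$. Then
\[
g(y)\le\tau\,(u-y_1)_+\,(y_1-\tau y_2).
\]
\end{lem}

\begin{proof}
If $y_1\ge u$, then $g(y)\le G-(\tau-\tau^{-2})y_1^2\le0$. Suppose that $\delta=u-y_1>0$. As $M(y)>0$, the definition of $\eta$ gives $M(y)\ge\eta/a\ge(\tau^2-\tau^{-1})u$. That is, $y_2\le u/\tau-\tau^2\delta$. It follows that $y_1-\tau y_2\ge(\tau^3-1)\delta$ and
\[
g(y)\le G-\tau(u-\delta)^2+(u/\tau-\tau^2\delta)^2=\tau(\tau^3-1)\delta^2 .\qedhere
\]
\end{proof}

\subsection{Construction of the test measures}
The map $x\mapsto-x$ turns test measures for $\oB$ into test measures of the same type for $-\oB$. So we may assume that the test points have the form $(t+i,s+j)$ with $i,j\in\ZZ$, where
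\[
-\tfrac12\le t<\tfrac12,\qquad 0\le s\le\tfrac12 .
\]
We first prescribe the distributions of $i$ and $j$. For real numbers $k,l,\mu$ put
\begin{align*}
w&=(s^3+\tau^2\mu s^2-ls)-(t^3+\mu t^2-kt),\\
U_\pm&=1\mp3t+3t^2-k\mp\mu(1\mp2t),\\
V_+&=1-3s+3s^2-l-\tau^2\mu(1-2s)-w,\\
V_-&=1+3s+3s^2-l+\tau^2\mu(1+2s)-3w .
\end{align*}
Give $i=\pm1$ the masses $U_\pm/6$. Give $j=\pm1$ the masses $V_\pm/6$, and $j=-2$ the mass $w/6$. In both distributions put the remaining mass at $0$.

A direct calculation gives $\langle x\rangle=-\frac\mu3(1,\tau^2)$, $3\langle x_1^2\rangle=1-k$, $3\langle x_2^2\rangle=1-l$, and
\[
\langle x_1^3-x_1\rangle=t^3+\mu t^2-kt=\langle x_2^3-x_2\rangle .
\]
So any joint distribution with these marginals satisfies \eqref{eq:moments}. We will arrange that
\begin{equation}\label{eq:positive}
\begin{gathered}
U_\pm,\ V_\pm,\ w\ge0,\qquad U_-=0\ \text{ if }t=-\tfrac12,\\
\max\{U_+,V_+\}+\max\{U_-,V_-+w\}\le6 .
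\end{gathered}
\end{equation}
Then both marginals are probability measures, and $|x_1|<3/2$ on the support.

We take the monotone coupling, in which $i$ and $j$ are non-decreasing functions of one uniformly distributed variable. By \eqref{eq:positive}, it is supported on the pairs $(0,0)$, $(1,1)$, $(-1,-1)$ and the six pairs below.
\[
\begin{array}{cll}
\toprule
(i,j)&\text{has positive mass only if}&\text{is then a test point if}\\
\midrule
(0,1)&V_+>U_+&(1-t,1-s)\in\pP\\
(1,0)&V_+<U_+&(2+t,2+s)\in\pP\\
(0,-1)&V_-+w>U_-&(1+t,1+s)\in\pP\\
(-1,0)&V_-+w<U_-&(2-t,2-s)\in\pP\\
(-1,-2)&w>0&(t,s)\in\pP\\
(0,-2)&w>U_-&(1+t,s)\in\pP\\
\bottomrule
\end{array}
\]
For these nine pairs, every class $y=(1,2)\pm x$ that is not listed in the last column is non-zero with $|y_1|\le y_2$, and so lies in $\pP$. The conditions in the last column hold for $(0,1)$ and $(-1,0)$ when $t\ge s$. They hold for $(1,0)$ and $(0,-1)$ when $t\le\tau s$.

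\begin{proof}[Proof of Proposition \ref{prop:X1}]
We must choose $k,l,\mu$ satisfying the required bounds and \eqref{eq:positive}, and then check the table. Write $g=g(t,s)$ and $\rho=\rho(t,s)$. By Lemma \ref{lem:gap}, $g>0$ and $t=\tau s$ can hold together only at the origin. So the following three cases are exhaustive.

\medskip\noindent\textbf{(i) Case $g\le0$ or $t>\tau s$.}
Let $\kappa=0$ if $g\le0$, and $\kappa=g/\rho$ otherwise. Lemma \ref{lem:gap} and \eqref{eq:bounds} give $-2\le\kappa\le0$. Moreover $t>s$ if $\kappa\neq0$. Take
\[
\mu=0,\qquad k=t^2+\kappa s,\qquad l=s^2+\kappa t .
\]
Then $k\le1/4$, $\tau k-l=G-g+\kappa\rho\ge G$ and $w=0$. Also
\[
U_\pm=(1\mp t)(1\mp2t)-\kappa s\ge0,\qquad V_\pm=(1\mp s)(1\mp2s)-\kappa t\ge0 ,
\]
and $U_-=0$ if $t=-1/2$. If $\kappa=0$, all four numbers are at most $3$. Otherwise $U_+,V_+\le2$ and $U_-,V_-\le4$. So \eqref{eq:positive} holds. Finally,
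\[
V_\pm-U_\pm=(s-t)(\kappa+2s+2t\mp3),\qquad |\kappa+2s+2t|\le2 .
\]
Thus only the rows $(1,0)$ and $(0,-1)$ can occur if $t\le s$, and only the rows $(0,1)$ and $(-1,0)$ if $t\ge s$. These are test points.

\medskip\noindent\textbf{(ii) Case $g>0$ and $(t,s)\in\pP\cup\{0\}$.}
Take $\mu=0$. Take $k=1/4$ if $t=-1/2$ and $k=0$ otherwise, and put $l=\tau k-G$. Then $0\le k\le t^2$ and $-2/3<l<s^2$. Define
\[
\Phi(y)=y_2^3-ly_2-y_1^3+ky_1=y_2\,g(y)+(y_1^2-k)\rho(y).
\]
The second expression shows that $w=\Phi(t,s)\ge0$ and $V_+=\Phi(-t,1-s)\ge0$. We have $U_\pm=3(t\mp\frac12)^2+\frac14-k\ge0$, with $U_-=0$ if $t=-1/2$. Also $w=s(s^2-l)+t(k-t^2)\le s+1/8$, which gives $V_->0$. The last part of \eqref{eq:positive} follows from
\begin{gather*}
U_++U_-\le\tfrac72,\qquad V_++V_-+w\le2+6s^2-2l<5,\qquad U_-+V_+\le\tfrac{13}4+\tfrac53,\\
6-U_+-V_--w=(1-2s)(2+s-s^2+l)+(1+2t)(2-t-t^2+k)\ge0 .
\end{gather*}

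We turn to the table. The rows $(1,0)$ and $(0,-1)$ are covered by $t\le\tau s$. If $w>0$, then $(t,s)\ne0$, so $(t,s)\in\pP$. This covers the row $(-1,-2)$.

For the rows $(0,1)$ and $(0,-2)$, note that
\[
V_+-U_+=\Phi(1-t,1-s),\qquad w-U_-=\Phi(1+t,s).
\]
Let $y$ be one of these two arguments, and suppose that $y\notin\pP$. We need $\Phi(y)\le0$. We have $0\le\tau y_2\le y_1$ and $y_1\ge1/2$, and Lemma \ref{lem:gap} gives
\[
\Phi(y)\le(y_1-\tau y_2)\bigl(\tau y_2(u-y_1)_+-y_1^2+k\bigr).
\]
If $k=0$, this is non-positive because $(u-y_1)_+\le y_1$. If $k=1/4$, then $(1+t,s)=(-t,s)\in\pP$, so $y_1=3/2$ and the bound is again non-positive.

For the row $(-1,0)$, suppose that $(2-t,2-s)\notin\pP$. Then $s-t\ge(\tau-1)(2-s)\ge\tau-1$. We have
\[
V_-+w-U_-=(s-t)\bigl(3+3t-2t^2+s(3-2s-2t)+2k\bigr)+(k-l)(1-2s).
\]
The large bracket is at least $1$, and $k-l\ge-(\tau-1)/4$. So the right side is positive, and this row has no mass.

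\medskip\noindent\textbf{(iii) Case $g>0$, $t<0$ and $t\le-\tau s$.}
Put $p=-t$, $q=1-p$ and $\kappa=g/\rho>0$. Here $\tau s\le p\le q$ and $\rho=p+\tau s\le1$. Also
\[
\kappa p\le\kappa\rho=g\le G<\tfrac23 .
\]
For $\mu\ge0$ take
\[
k=p^2+\kappa s-\mu(p-\tau s),\qquad l=s^2-\kappa p-\tau\mu(p-\tau s).
\]
Then $\tau k-l=G$ and $w=0$. With $u_0=\max\{1/2,u\}$ we have $\tau s\le p\le u_0$, and therefore
\[
k\rho\le(p^2+\kappa s)\rho=p^3+s(G+s^2)\le u_0^2\,\rho .
\]
So $k\le u_0^2$, as required. The masses are given by
\begin{align*}
U_-&=q(1-2p)-\kappa s+\mu(q-\tau s),\qquad U_+=U_-+6p-2\mu,\\
V_\pm&=(1\mp2s)(1\mp s\mp\tau^2\mu)+\kappa p+\tau\mu(p-\tau s).
\end{align*}
Lemma \ref{lem:gap} at $(q,s)$, together with $\tau s\le\rho/2$, gives
\[
\rho\bigl(\kappa s-q(1-2p)\bigr)=s\,g(q,s)-p(1-2p)(q-\tau s)\le\tfrac12\rho\,(u-q)_+(q-\tau s).
\]
Hence there is a least $\mu\ge0$ with $U_-\ge0$, and it satisfies $\mu\le\frac12(u-q)_+$. We take this value. Then $U_-=0$ if $p=1/2$. By \eqref{eq:bounds} we have $2\mu\le p$ and $\mu<3/20$, and $\tau<5/3$ whenever $\mu>0$. In particular $\tau^2\mu<1/2$.

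It follows that $U_+\ge0$, $V_+\ge0$ and $V_-\ge1+\mu\ge U_-$. Moreover,
\begin{align*}
V_++V_-&=2+4s^2+2\kappa p+2\tau\mu\rho<6,\\
6-U_+-V_-&=(1-2p)(2+p)+(1-2s)(2+s)-\kappa(p-s)-\mu(\tau-1)(\tau+1+\rho).
\end{align*}
Since $\kappa(p-s)\le\kappa p(1-2s)$, the first three terms in the last line add up to at least $\frac43(1-2s)\ge\frac{4(\tau-1)}{3\tau}$. If $\mu>0$, this exceeds $\frac45(\tau-1)$, while the fourth term has absolute value at most $\frac{11}{20}(\tau-1)$. So \eqref{eq:positive} holds.

As $w=0$, $V_-\ge U_-$ and $t\le\tau s$, only the row $(0,1)$ needs checking. Suppose that $(1+p,1-s)\notin\pP$. Then $\rho\ge\tau-1$, so $\kappa\le G/\rho<2$. We have
\[
V_+-U_+=(p+s)(\kappa-3+2s-2p)+\mu(\tau+1)(\rho-\tau+1).
\]
This is negative, because $s\le p$, $\rho-\tau+1\le p+s$ and $\mu(\tau+1)<1$. So this row has no mass.
\end{proof}

\subsection{Proof of the optimal inequalities}
We return to the values of $u$ and $G$ in \eqref{eq:constants}.

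\begin{proof}[Proof of Theorem \ref{thm:main} for $X_1$]
Let $\Gamma=\Gamma(k_0,l_0)$ satisfy \eqref{eq:criterion} and $\Gamma\cdot H\ge0$. The latter means $l_0\ge k_0/\tau^2$. Define $u'\in[0,u]$ by
\[
(\tau-\tau^{-2})u'^2=(\tau k_0-l_0)_+ .
\]
Then $\max\{1/4,u'^2\}\le k_0$. Proposition \ref{prop:X1}, applied with $u'$, verifies the hypothesis of Proposition \ref{prop:test} for every $\oB$. If the line $B+\RR H$ contains a rational class, then $\Gamma$ is admissible by Lemma \ref{lem:reduction}.

Otherwise $bB_1-aB_2$ is irrational, where $B=(B_1,B_2)$ in coordinates. So $\eta$ and $G$ are continuous at $B$. Suppose that a stable object $E$ of slope zero has $D^\Gamma_{\alpha,\beta}(E)>0$. Take a rational class $B'$ near $B$, with corresponding constant $G'$. By parts (1) and (2) of Proposition \ref{prop:standard}, $E$ is stable with slope zero for $B'$ at a point near $(\beta,\alpha)$. The class $\Gamma(k_0,l_0+|G-G'|)$ is admissible for $B'$ by the rational case. Letting $B'\to B$ gives a contradiction.
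\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:positive}]
(1) Here $H=(1,2)$, $\eta=1$ and $u^2=2(9+4\sqrt2)/49$. The classes with $\Gamma\cdot H=0$ are $\gamma(h^2+2S^2)=\Gamma(12\gamma,6\gamma)$. For them, \eqref{eq:criterion} reads $1/4\le12\gamma\le u^2$.

(2) For $X_1$ take $\gamma=1/48$. Every other Fano 3-fold of index at least two has index three or four, or has index two and degree at most $6$. For these, the inequality with $A=0$ and $\xi=0$ is \cite[Theorem 7.4 and Remark 7.5]{Piy}; see also \cite{Li,BMSZ}.

(3) We have $\eta=1$ if $B\in\NS(X_1)+\RR H$, and $\eta\le1/2$ otherwise. Also $b-a<b-a/\tau<2(b-a)$. Hence $u\ge1/2$ if and only if $\eta=1$ and $b-a=1$.
\end{proof}

\section{Optimal Inequality for a Fano 3-fold of Index One}\label{sec:X2}

\begin{proof}[Proof of Theorem \ref{thm:main} for $X_2$]
We may take $B=0$. Now $H=(1,5)$, $\sigma=7/4$, $\tau=\sqrt5$ and $\eta=2$. So
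\[
u=\frac{2\sqrt5}{5\sqrt5-1}=0.439\ldots,\qquad G=\frac4{5\sqrt5-1}<\frac25 .
\]
By Lemma \ref{lem:reduction} and Proposition \ref{prop:test}, it suffices to find, for each $\oB=\beta H$, a test measure of a type $(k,l)$ with $k\le1$ and $\tau k-l\ge G$. By periodicity and the symmetry $x\mapsto-x$, we may assume $0\le\beta\le1/2$.

Write $x=(\beta+\frac12)H-(i,j)$ with $(i,j)\in\NS(X)$. This is a test point when both $(i-\beta,\,j-5\beta)$ and $(1+\beta-i,\,5+5\beta-j)$ lie in $\pP$ and have first coordinate greater than $-1$. So the following pairs give test points:
\begin{itemize}
\item $(0,4)$ and $(1,3)$ for all $\beta\in[0,1/2]$, and $(1,5)$ and $(2,4)$ for $\beta>0$;
\item $(1,1)$ for $\beta\le1/12$, $(0,2)$ for $\beta\le3/11$, and $(2,6)$ for $\beta\ge3/11$.
\end{itemize}
Put $\kappa=\sqrt5(\beta-u)$. The table gives $12$ times the mass of each pair, followed by the type.
{\small
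\[
\begin{array}{clll}
\toprule
&0\le\beta\le\frac1{12}&\frac1{12}\le\beta\le\frac3{11}&\frac3{11}\le\beta\le\frac12\\
\midrule
(0,2)&(26-120\beta-206\beta^2)/5&6-36\beta+52\beta^2&0\\
(0,4)&(4+60\beta+236\beta^2)/5&28\beta-48\beta^2&8-12\beta+4\beta^2+\kappa(4-10\beta)\\
(1,1)&(4-60\beta+236\beta^2)/5&0&0\\
(1,3)&(26+120\beta-296\beta^2)/5&6+8\beta-56\beta^2&(2-4\beta)(7-12\beta-\kappa)\\
(1,5)&0&48\beta^2-4\beta&-12+64\beta-56\beta^2+\kappa(16\beta-6)\\
(2,4)&6\beta^2&4\beta+4\beta^2&(2-4\beta)(12\beta-1+\kappa)\\
(2,6)&0&0&4-28\beta+52\beta^2+\kappa(2-6\beta)\\
\midrule
k&1&(1-\beta)^2&\beta^2+\kappa(5\beta-2)\\
l&(1+124\beta^2)/5&(1-5\beta)^2&(5\beta-2)^2+\kappa\beta\\
\bottomrule
\end{array}
\]
}
In each column the masses add up to $1$, and
\[
\langle x\rangle=0,\qquad 12\langle x_1^2\rangle=7-4k,\qquad 12\langle x_2^2\rangle=7-4l,\qquad\langle x_1^3\rangle=\langle x_2^3\rangle .
\]
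These are polynomial identities in $\beta$ and $\kappa$, and they give \eqref{eq:moments}. It remains to check the signs of the masses and the bounds on the type.

In the first column, the quadratic in the row $(1,1)$ has negative discriminant, and the other masses are visibly non-negative. Here $\tau k-l>1$.

In the second column, the entry in the row $(0,2)$ decreases to $6/121$ at $\beta=3/11$, and the other masses are visibly non-negative. Here $k\le1$ and $\tau k-l\ge\sqrt5\,(8/11)^2-(7/12)^2>2/5$.

In the third column we have $-2/5<\kappa<1/7$. So $k<1$, and the entries in the rows $(1,3)$ and $(2,4)$ are non-negative. In the rows $(0,4)$ and $(1,5)$, the part without $\kappa$ exceeds $1$, while the term with $\kappa$ has absolute value at most $4/5$. In the row $(2,6)$ we have
\[
4-28\beta+52\beta^2\ge\tfrac3{13},\qquad\kappa(2-6\beta)\ge-\tfrac8{55}.
\]
Finally $5u-2=u/\tau$, and substituting $\beta=u+\kappa/\tau$ gives $\tau k-l=G$.
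\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:negative}]
Rescaling $H$ does not change the set of admissible classes, so let $H$ be primitive in $\NS(X_2)$. Then $by_1-ay_2$ maps $\NS(X_2)$ onto $2\ZZ$, and hence $\eta\le2$. Since $b-a/\tau>b-a\ge2$, we get $u<1$. The lower bound \eqref{eq:ximin} is therefore positive. For the anticanonical polarization, Theorem \ref{thm:main} gives
\[
\xi_{\min}=\frac{1-u^2}{6(5\sqrt5+1)}=\frac{65\sqrt5-18}{11532}.\qedhere
\]
\end{proof}

\end{document}
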